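# Exact quantum selection of stripes in spin-orbit-coupled Mott insulators

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider spin-orbit-coupled bosons in the Mott regime of a square optical lattice, where the classical spin model has a continuous degeneracy. For every filling, including one atom per site, we derive the quantum ground-state energy through fourth order in the distance from the $\pi$-flux point by matching upper and lower bounds. The dependence on the spin direction is obtained in closed form and includes the magnon interaction. It proves that, close to this point, quantum fluctuations select local stripe order over the vortex crystal. It also gives the field needed to restore the vortex crystal.

Synthetic spin-orbit coupling (SOC) lets cold atoms realize magnets with bond-dependent exchange. Radić, Di Ciolo, Sun and Galitski [1], and independently the authors of Refs. [2,3], showed that the Mott insulator combines Heisenberg, compass and Dzyaloshinskii-Moriya (DM) interactions. The classical phase diagram of Ref. [1] was expected to survive quantization, except possibly on lines of continuous degeneracy. These lines occur at strong Rashba or Dresselhaus SOC, where stripes and the $2\times2$ vortex crystal of Ref. [2] have the same classical energy.

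Stripes are known to be exact quantum ground states on a different line [4]. On the degenerate lines they are favored by linear spin-wave theory [5] and by tensor-network calculations [6]. Spin waves and small-cluster diagonalization give a similar selection in the Heisenberg-compass model [7]. Spin-wave theory is controlled only at large spin, however, whereas one atom per site means spin $1/2$. The rigorous theory of Ref. [8] requires large spin, positive temperature and reflection positivity.

In this letter we determine the selection at any fixed spin, near the point where the degenerate lines cross. We use no $1/S$ expansion, no ansatz for the ground state and no numerical input. We first state the result, then prove a lower and an upper bound on the energy, and finally describe the phases.

With $\nu$ bosons per site and spin-independent interactions, the spins have length $\nu/2$ and the Hamiltonian is [1]

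$$
H=-J\sum_{r}\sum_{\gamma=x,y}\Big[\cos2\theta_\gamma\,\mathbf S_r\cdot\mathbf S_{r+\hat\gamma}+2\sin^2\theta_\gamma\,S^\gamma_rS^\gamma_{r+\hat\gamma}+\sin2\theta_\gamma\,(\mathbf S_r\times\mathbf S_{r+\hat\gamma})^\gamma\Big],\tag{1}
$$

with $J>0$. Near the $\pi$-flux point $\theta_x=\theta_y=\pi/2$, and for $\cos^2\theta_x=\cos^2\theta_y$, the degenerate classical states are

$$
\mathbf S_r=\tfrac\nu2\big((-1)^{r_y}\cos\phi,\;(-1)^{r_x}\sin\phi,\;0\big).\tag{2}
$$

Multiples of $\pi/2$ give the four stripes, and $\phi=\pi/4$ gives the vortex crystal.

We apply the four-sublattice rotation [4,7] that multiplies $S^x,S^y,S^z$ by $(-1)^{r_y},(-1)^{r_x},(-1)^{r_x+r_y}$. It makes (2) uniform. We write each rotated spin as $\frac12\sum_q\boldsymbol\sigma_q$, a sum over $\nu$ qubits in a symmetric state, and denote their average by $\bar{\boldsymbol\sigma}_r$.

A link $b=(p,p')$ joins a qubit at $r$ to a qubit at $r+\hat\gamma$. Its singlet projector is $P_b=(1-\boldsymbol\sigma_p\cdot\boldsymbol\sigma_{p'})/4$, and $\nabla_b\sigma^\alpha=\sigma^\alpha_{p'}-\sigma^\alpha_p$. Brackets denote expectations averaged over translations, and $\sum_\gamma$ runs over one link in each direction. The energy per site of (1) is exactly $J\nu^2(\mathcal E-\frac12)/(1+\lambda)$, where

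$$
\mathcal E=h+d_xD_x+d_yD_y+\lambda(Z-V)+\lambda^2\langle M\rangle,\qquad
\lambda=\frac{\cos^2\theta_x+\cos^2\theta_y}{\sin^2\theta_x+\sin^2\theta_y}.\tag{3}
$$

With $\eta_x=1$ and $\eta_y=-1$, the terms are

$$
h=\sum_\gamma\langle P_b\rangle,\qquad Z=\frac14\sum_\gamma\langle\sigma^z_p\sigma^z_{p'}\rangle,\qquad V=\frac14\sum_\gamma\eta_\gamma\langle\sigma^x_p\sigma^x_{p'}-\sigma^y_p\sigma^y_{p'}\rangle .
$$

The DM term is $D_x=\frac14\langle(-1)^{r_y}(\boldsymbol\sigma_p\times\boldsymbol\sigma_{p'})^x\rangle$ on $x$ links, and likewise for $D_y$. Its coefficient is $d_\gamma=(1+\lambda)\sin2\theta_\gamma=O(\sqrt\lambda)$. Finally $\lambda^2M=\Delta M_0$, where $\Delta=(1+\lambda)(\cos^2\theta_x-\cos^2\theta_y)$ and

$$
M_0=\frac18\sum_\gamma\big[-4\eta_\gamma P_b+\eta_\gamma\sigma^z_p\sigma^z_{p'}-\sigma^x_p\sigma^x_{p'}+\sigma^y_p\sigma^y_{p'}\big].
$$

On the degenerate lines $\Delta=0$ and $\lambda=\cot^2\theta_x$.

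We treat (3) for any $d_\gamma=O(\sqrt\lambda)$ and any fixed finite-range interaction $M$ of period two. Let $M(\phi)$ be the value of $\langle M\rangle$ in the product state polarized along $(\cos\phi,\sin\phi,0)$. A ground state is a minimizer of $\mathcal E$ among infinite-lattice states of period two. This includes all translation-averaged thermodynamic limits of ground states on tori.

Our result is that, for every fixed $\nu\ge1$ and $\lambda\to0$,

$$
\min\mathcal E=-\frac{\lambda^2}{8\pi\nu}\Big(\ln\frac{32}{\lambda}-\pi-\frac12\Big)+\lambda^2\min_\phi\Phi(\phi)+o(\lambda^2),\tag{4}
$$

$$
\Phi(\phi)=M(\phi)-\frac{g}{8\nu}\cos^22\phi,\qquad g=\frac{\nu(4-\pi)}{(\nu+1)\pi-4}.\tag{5}
$$

Moreover, take any states whose energy is within $o(\lambda^2)$ of the minimum. Every limit point of these states, on local observables, is a mixture of product states polarized along minimizers of $\Phi$.

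The term that selects $\phi$ is smaller than the logarithmic term in (4), so both bounds must reproduce the latter together with its constant. We put $\mathcal L=\ln(1/\lambda)$ and write $\tilde O$ for $O$ up to a power of $\mathcal L$. Constants $C$ do not depend on $\lambda$. We use $\|A\|$ for the operator norm and $\|A\|_2=\langle A^\dagger A\rangle^{1/2}$.

We need three elementary facts. First, the transposition $T$ of two qubits at distance $R\geq1$ is a product of $O(R)$ link transpositions $1-2P_b$. Also, let $\Pi$ project onto the symmetric subspace of all qubits in a fixed square. Then $1-\Pi\le C\sum P_b$, summed over the links of that square. Hence

$$
\|T-1\|_2\le CR\sqrt h,\qquad \|1-\Pi\|_2\le C\sqrt h.\tag{6}
$$

If $h\to0$, all finite marginals of a limit state lie in the symmetric subspace. By the quantum de Finetti theorem [9], that state is a mixture of polarized product states $|\mathbf n\rangle$. We call the mixing measure $d\chi(\mathbf n)$.

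Second, the DM energy is controlled by the exchange energy. On the symmetric subspace, $(\boldsymbol\sigma_p\times\boldsymbol\sigma_{p'})^x$ acts as $-i\nabla_b\sigma^x$. Its oriented sum around a plaquette therefore annihilates that subspace. Being Hermitian, the sum is bounded in absolute value by $C\sum P_b$ over the plaquette. Now average these plaquette sums with the sign $(-1)^{r_y}$. The vertical links cancel and the horizontal ones give $8D_x$. The same argument applies to $D_y$, so

$$
|D_\gamma|\le Ch.\tag{7}
$$

That a DM term can annihilate all polarized states was used for the pyrochlore lattice in Ref. [10].

Third, let $X=\sum_\alpha(\nabla_b\sigma^\alpha)Y^\alpha$, where the $Y^\alpha$ are Hermitian and do not act on $p,p'$. Since $\nabla_b\sigma^\alpha$ only connects the singlet with the triplets, $X=P_bX+XP_b$. Thus for $\kappa>0$

$$
\kappa P_b+X+\kappa^{-1}XP_bX=\kappa^{-1}(\kappa+X)P_b(\kappa+X)\ge0.\tag{8}
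$$

We next construct two kernels that enter both bounds. The first is an $s$-wave kernel for $Z$. Let $\epsilon=2-\cos k_x-\cos k_y$, and let $\int$ without a differential denote the Brillouin-zone average. Define

$$
f(k)=\sqrt{1-\lambda}\,\sqrt{1+\frac{a}{\epsilon+\mu}},\qquad \mu=\frac{\lambda}{\mathcal L^2},\tag{9}
$$

where $a>0$ is fixed uniquely by $\int\epsilon(f-1)=0$. To find $a$ we use

$$
\sqrt{1+\frac ax}=1+\frac1\pi\int_0^a\sqrt{\frac{a-t}{t}}\,\frac{dt}{x+t}\tag{10}
$$

and the standard lattice integral $I(t)=\int(\epsilon+t)^{-1}=\frac1{2\pi}\ln\frac{16}t+o(1)$. The condition on $a$ becomes

$$
\frac{2}{\sqrt{1-\lambda}}=2+\frac a2-\frac1\pi\int_0^a\sqrt{\frac{a-t}{t}}\,(t+\mu)I(t+\mu)\,dt .
$$

Since $tI(t)$ is concave and increasing, dropping $\mu$ costs $O(a\mu\mathcal L)$. The last term is then $\frac{a^2}{16\pi}(\ln\frac{64}a-\frac12)+o(\lambda^2)$. Solving gives $a=2\lambda+O(\lambda^2\mathcal L)$ and

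$$
E_\lambda\equiv\frac{2\lambda-(1-\lambda)a}{4}=-\frac{\lambda^2}{8\pi}\Big(\ln\frac{32}\lambda-\pi-\frac12\Big)+o(\lambda^2).\tag{11}
$$

Directly from (9),

$$
\epsilon(f^2-1)=\lambda(2-\epsilon)-4E_\lambda-\mathcal R,\qquad \mathcal R=\frac{(1-\lambda)a\mu}{\epsilon+\mu}\ge0,\qquad\int\mathcal R=o(\lambda^2).\tag{12}
$$

We also have $\sqrt{1-\lambda}\le f=\tilde O(1)$ and $|f-1|\le C\lambda/(\epsilon+\mu)$. Consequently $\int|f-1|$ and $\int(f-1)^2$ are $\tilde O(\lambda)$, while $\int\epsilon(f-1)^2=\tilde O(\lambda^2)$.

Let $U(\rho)$ be the real-space kernel of $(f-1)/4$, and let $\nabla U(e)$ be its increment along a lattice edge $e$. The condition on $a$ says precisely that $U(0)=U(\hat\gamma)$. Furthermore,

$$
\sum_e|\nabla U(e)|^2=\tilde O(\lambda^2),\qquad \sum_e|\nabla U(e)|=\tilde O(\sqrt\lambda).\tag{13}
$$

The first estimate is Parseval's identity. For the second, the kernel of $e^{-\tau\epsilon}$ is a product of unimodal one-dimensional random-walk kernels, so its gradient has $\ell^1$ norm at most $C\tau^{-1/2}$. The corresponding norm for $(\epsilon+t)^{-1}$ is then at most $Ct^{-1/2}$, which we insert in (10).

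The second kernel is a $d$-wave kernel for $V$. It solves the two-magnon problem [11], which we phrase as an electrical network for the separation $\rho$ of two qubits. The four edges at the origin have conductance $c_e=1-1/\nu$, and all others have $c_e=1$. Put $\eta(\pm\hat\gamma)=\eta_\gamma$ and $\eta(\rho)=0$ elsewhere.

Let $\zeta=\cos k_x-\cos k_y$. The integral $\int(1-\cos k\cdot\rho)/\epsilon$ equals $2/\pi$ at $\rho=(1,1)$ and $2-4/\pi$ at $\rho=(2,0)$ [12]. Hence $g_0\equiv\frac12\int\zeta^2/\epsilon=4/\pi-1$. Let $G$ have the bounded Fourier transform

$$
\hat G=\frac{\zeta/\epsilon}{1-g_0/\nu}.
$$

Then $G(0)=0$ and $G(\pm\hat\gamma)=\eta_\gamma g$, where $g=g_0/(1-g_0/\nu)$ is the constant in (5). The full-lattice Laplacian of $G$ has source $\eta/(1-g_0/\nu)$. Weakening the four central edges subtracts $\eta g/\nu$ and leaves exactly $\eta$. So $G$ is the network potential with source $\eta$, and $\sum_ec_e(\nabla G)^2=4g$.

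The network is recurrent, so its free and wired currents coincide [13]. Therefore $\nabla G$ is a limit, in energy norm, of finitely supported functions $j$ on edges that satisfy

$$
\sum_ec_e\,j(e)\,\nabla\Gamma(e)=\sum_\rho\eta(\rho)\Gamma(\rho)\quad\text{for every function }\Gamma.\tag{14}
$$

We fix such a $j$ and let $\sum c_ej^2\to4g$ only after $\lambda\to0$.

We now prove the lower bound, for any states with $\mathcal E\le C\lambda^2$. Ground states qualify, by comparison with an in-plane product state. Let $b-r$ be the edge underlying $b$, shifted by $-r$, and let $r_q$ be the site of qubit $q$. Define

$$
B=\sum_r\nabla U(b-r)\,\bar\sigma^z_r,\qquad X_Z=(\nabla_b\sigma^z)B,
$$

$$
X_V=-\frac1{8\nu}\sum_{q\ne p,p'}j(b-r_q)\big[(\nabla_b\sigma^x)\sigma^x_q-(\nabla_b\sigma^y)\sigma^y_q\big].
$$

Because $U(0)=U(\hat\gamma)$, the operator $B$ does not act on the two sites of $b$. So (8) applies to both $X_Z$ and $X_V$.

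In $X_V$, an edge at the origin is reached by $\nu-1$ qubits and every other edge by $\nu$, which produces the weights $c_e$. Taking for $\Gamma$ in (14) the correlation function of two distinct qubits gives $\sum_\gamma\langle X_V\rangle=-V$.

If $d\mathcal S$ is the spectral measure of $\bar\sigma^z_r$, then

$$
Z=\frac14\int(2-\epsilon)\,d\mathcal S,\qquad\sum_\gamma\langle X_Z+2B^2\rangle=\frac14\int\epsilon(f^2-1)\,d\mathcal S .
$$

By (12),

$$
\lambda Z\ge E_\lambda\langle(\bar\sigma^z)^2\rangle+\sum_\gamma\langle X_Z+2B^2\rangle.\tag{15}
$$

We also note that $X_ZP_bX_Z\le X_Z^2=2B^2(1-\sigma^z_p\sigma^z_{p'})\le4B^2$.

These relations first give rough estimates. Equation (8) with $\kappa=4$ turns (15) into

$$
4h+\lambda Z\ge E_\lambda+\sum_\gamma\langle B^2\rangle.\tag{16}
$$

This holds in every state and for every small $\lambda$. Using it at $16\lambda$ gives $h/4+\lambda Z\ge-C\lambda^2\mathcal L$. Equation (8) with $\kappa=1/4$ and $X=\pm\lambda X_V$ gives $\lambda|V|\le h/4+C\lambda^2$. With (7) we obtain $\mathcal E\ge(\frac12-C\sqrt\lambda)h-C\lambda^2\mathcal L$. Returning to (3) and (16), we find

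$$
h,\quad\lambda|Z|,\quad\langle B^2\rangle\;=\;O(\lambda^2\mathcal L).\tag{17}
$$

In particular the DM energy is $\tilde O(\lambda^{5/2})$. Since $Z\to0$, every limiting measure $\chi$ lives on the equator. By (6), the $zz$ correlation of two qubits on one site is $2Z+O(\sqrt h)$. Thus $\langle(\bar\sigma^z)^2\rangle=1/\nu+\tilde O(\lambda)$.

For the sharp estimate we combine (15) with (8), taking $\kappa=1$ and $X=X_Z+\lambda X_V$:

$$
h+\lambda(Z-V)\ge\frac{E_\lambda}\nu+\sum_\gamma\Big[2\langle B^2\sigma^z_p\sigma^z_{p'}\rangle-2\lambda\,\mathrm{Re}\langle X_ZP_bX_V\rangle-\lambda^2\langle X_VP_bX_V\rangle\Big]-\tilde O(\lambda^3).\tag{18}
$$

We treat the three terms in turn.

The first is at least $-o(\lambda^2)$. Among the sites within distance $\lambda^{-1/4}$ of $b$, other than its ends, choose the $N_0=\lceil\lambda^{-1/8}\rceil$ with the smallest $|\nabla U(b-r)|$. By (13) each of these coefficients is $\tilde O(\lambda^{5/4})$. Select one qubit on each chosen site, and delete these qubits from $B$ to obtain $B'$. Then $\|B-B'\|=\tilde O(\lambda^{9/8})$, so replacing $B$ by $B'$ changes the term by $\tilde O(\lambda^{17/8})$.

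The permutation $T$ that exchanges $p,p'$ with two selected qubits $q,q'$ commutes with $B'$. By (6), (13) and (17),

$$
\big|\langle B'^2(\sigma^z_p\sigma^z_{p'}-\sigma^z_q\sigma^z_{q'})\rangle\big|\le2\|B'\|_2\,\|B'\|\,\|T-1\|_2=\tilde O(\lambda^{9/4}).
$$

Since $(\sum_q\sigma^z_q)^2\ge0$, the average of $\sigma^z_q\sigma^z_{q'}$ over selected pairs is at least $-1/(N_0-1)$. Hence $\langle B^2\sigma^z_p\sigma^z_{p'}\rangle\ge-\tilde O(\lambda^{17/8})$.

For the other two terms we act on $|\mathbf n\rangle$. Let $\mathbf t=\mathbf t_1+i\mathbf t_2$, where $\mathbf t_1,\mathbf t_2,\mathbf n$ is a right-handed orthonormal frame. Then $\sigma^\alpha_q$ multiplies $|\mathbf n\rangle$ by $n_\alpha$ or flips $q$ with amplitude $t_\alpha$. Similarly, $\nabla_b\sigma^\alpha$ creates a singlet on $b$ with amplitude $\sqrt2\,t_\alpha$. The choice $\Gamma(\rho)=\rho_\gamma$ in (14) gives $\sum_{q\ne p,p'}j(b-r_q)=0$, so the terms without a flip cancel:

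$$
X_V|\mathbf n\rangle=-\frac{\sqrt2}{8\nu}(t_x^2-t_y^2)\sum_{q\ne p,p'}j(b-r_q)\,|\text{singlet on }b,\ q\text{ flipped}\rangle.\tag{19}
$$

On the equator $|t_x^2-t_y^2|=|\cos2\phi|$. Therefore

$$
\sum_\gamma\langle X_VP_bX_V\rangle\to\frac{\sum_ec_ej^2}{32\nu}\int\cos^22\phi\,d\chi .
$$

It remains to bound the mixed term. Write $X_ZP_bX_V=BQ$, with $Q=(\nabla_b\sigma^z)P_bX_V$. Choose a fixed square that supports $Q$ for both link directions, and split $B=B_{\rm in}+B_{\rm out}$ accordingly. By (19), $\langle\mathbf n|Q|\mathbf n\rangle=0$ for all $\mathbf n$. Also, by (14) and the square symmetry of $U$,

$$
\sum_\gamma\langle\mathbf n|B_{\rm in}Q|\mathbf n\rangle\propto\sum_ec_ej(e)\nabla U(e)=\sum_\rho\eta(\rho)U(\rho)=0 .
$$

An operator on the symmetric subspace is determined by its expectations in the states $|\mathbf n\rangle$. So $\Pi Q\Pi=0$ and $\Pi\sum_\gamma B_{\rm in}Q\,\Pi=0$. Since $B_{\rm out}$ commutes with $\Pi$, the Cauchy-Schwarz inequality bounds the mixed term in (18) by

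$$
C\lambda\sum_e|\nabla U(e)|\,\|1-\Pi\|_2=\tilde O(\lambda^{5/2}).
$$

We now collect the terms and let $\sum c_ej^2\to4g$. Along any sequence of states with limiting measure $\chi$,

$$
\liminf_{\lambda\to0}\frac{\mathcal E-E_\lambda/\nu}{\lambda^2}\ge\int\Phi(\phi)\,d\chi.\tag{20}
$$

Next we prove the upper bound with a Jastrow state [14]. We work on an even $L\times L$ torus and send $L\to\infty$ before $\lambda\to0$. We use the basis $\sigma^y_q=s_q=\pm1$, with phases chosen so that $\sigma^x_q$ simply flips $s_q$.

Let $\mathsf F$ and $\mathsf G$ be matrices indexed by qubits. On vectors that are constant on each site they act as the multipliers $f$ and $\hat G$, with $\hat G(0)=0$. On the orthogonal complement they act as $1$ and $0$. The trial state is

$$
\psi(s)=\exp\big(\tfrac14\,s\cdot Ws\big),\qquad W=1-\mathsf F^{-1}-\tfrac12\lambda\cos2\phi\;\mathsf G,\tag{21}
$$

rotated by $\phi$ about $z$. It is symmetric on each site and translation invariant, so $D_\gamma=0$. The rotation leaves $h$ and $Z$ unchanged. It multiplies $V$ by $\cos2\phi$, because the mixed $\sigma^x\sigma^y$ terms vanish by the symmetry $s\to-s$. We may therefore calculate before rotating.

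Let $\mathbb E$ denote the average in the Ising measure $\psi^2$. We control its moments by the Hubbard-Stratonovich argument of Ref. [15]. Adding a multiple of the identity to $W$ does not change the state. It gives a matrix $0<W'\le1-\kappa$ with $1/\kappa=\tilde O(1)$.

Given an auxiliary field $\varphi$, the $s_q$ are independent with means $\tanh\varphi_q$. The field has density proportional to $e^{-\varphi\cdot W'^{-1}\varphi/2}\prod_q\cosh\varphi_q$, whose potential has Hessian at least $W'^{-1}-1\ge\kappa$. Gaussian concentration for such densities applies to the odd, $|u|$-Lipschitz function $\sum u_q\tanh\varphi_q$. Hoeffding's inequality handles the conditional fluctuations. Hence

$$
\mathbb E(u\cdot s)^{2n}\le\tilde O(1)\,|u|^{2n}\quad\text{for every vector }u\text{ and every fixed }n.\tag{22}
$$

Let $v_q=\sum_{q'\ne q}W_{qq'}s_{q'}$. For a link put $w_\gamma=W_{pp'}$, and let $v,v'$ be the fields on $p,p'$ due to all the other qubits. The bounds on $f$ give $w_\gamma=\tilde O(\lambda)$. By (22), in every fixed moment the fields are $\tilde O(\sqrt\lambda)$ and $v'-v$ is $\tilde O(\lambda)$. Also $\langle\sigma^x_q\rangle=\mathbb E\,\mathrm{sech}\,v_q\to1$, so after the rotation $\langle M\rangle\to M(\phi)$.

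With the other qubits fixed, the link wave function is $\exp[(vs_p+v's_{p'}+w_\gamma s_ps_{p'})/2]$. Put $\mathcal N=\cosh v\cosh v'\cosh w_\gamma+\sinh v\sinh v'\sinh w_\gamma$. The conditional expectations are

$$
P_b:\ \frac{e^{-w_\gamma}\sinh^2\frac{v'-v}2}{2\mathcal N},\qquad
\sigma^z_p\sigma^z_{p'}:\ -\frac{\sinh w_\gamma}{\mathcal N},\qquad
\sigma^y_p\sigma^y_{p'}:\ \frac{\tanh w_\gamma+\tanh v\tanh v'}{1+\tanh w_\gamma\tanh v\tanh v'}.
$$

Using $\cosh v\cosh v'\ge\cosh^2\frac{v'-v}2$ in the first and expanding the others, we get

$$
\begin{aligned}
\langle P_b\rangle&\le\tfrac18\,\mathbb E(v'-v)^2+\tilde O(\lambda^3),\\
\langle\sigma^z_p\sigma^z_{p'}\rangle&=-w_\gamma+\tilde O(\lambda^2),\\
\langle\sigma^y_p\sigma^y_{p'}\rangle&=w_\gamma+\mathbb E\tanh^2v_p+\tilde O(\lambda^{3/2}).
\end{aligned}
$$

The term $\mathbb E\tanh^2v_p$ is the same for both directions and drops out of $V$. We eliminate $\sigma^x\sigma^x=1-4P_b-\sigma^y\sigma^y-\sigma^z\sigma^z$, and use $\nu(w_x+w_y)=\int(2-\epsilon)(1-1/f)$ and $\nu(w_x-w_y)=-\lambda g\cos2\phi$. In the rotated state this gives

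$$
\nu\lambda(Z-V)=-\frac\lambda4\int(2-\epsilon)\Big(1-\frac1f\Big)-\frac g4\lambda^2\cos^22\phi+\tilde O(\lambda^{5/2}).\tag{23}
$$

To evaluate $h$, write $v'-v=(Ks)_b$, where $K$ maps qubits to links:

$$
(Ks)_b=\nabla_b(Ws)-(W_{pp}-W_{pp'})\nabla_bs .
$$

The contribution of $1-\mathsf F^{-1}$ to $W_{pp}-W_{pp'}$ is $-\frac1{2\nu}\int\epsilon(f-1)^2/f=\tilde O(\lambda^2)$, and that of $\mathsf G$ is $O(\lambda)$. Since $\sqrt\epsilon\,|f-1|=\tilde O(\sqrt\lambda)$, we have $\|K\|=\tilde O(\sqrt\lambda)$.

Conditioning on all qubits but $q$ gives the exact relation

$$
\mathbb E[(s_q-\tanh v_q)s_{q'}]=\delta_{qq'}\,(1-\mathbb E\tanh^2v_q).
$$

By (21) we can write $s_q-\tanh v_q=(\mathsf F^{-1}s)_q+\xi_q$, where

$$
\xi_q=\tfrac12\lambda\cos2\phi\,(\mathsf Gs)_q+W_{qq}s_q+v_q-\tanh v_q,\qquad\mathbb E\xi_q^2=\tilde O(\lambda^2).
$$

Pairing with the vector $\mathsf FK^TKs$ yields

$$
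\mathbb E|Ks|^2=[1-\tilde O(\lambda)]\,\mathrm{tr}\,K\mathsf FK^T-\mathbb E\,(Ks\cdot K\mathsf F\xi).
$$

By the Cauchy-Schwarz inequality the last term is $L^2\,\tilde O(\lambda\cdot\sqrt\lambda\cdot\lambda)$.

Split $K=K_s+K_d$ into the parts coming from $1-\mathsf F^{-1}$ and from $\mathsf G$. The mixed trace is odd under $x\leftrightarrow y$ and vanishes. The $K_s$ trace, divided by $\nu^2L^2$, is $\frac2\nu\int\epsilon(f-1)^2/f+\tilde O(\lambda^3)$.

In the $K_d$ trace we may replace $\mathsf F$ by $1$, at a cost $\|K_d\|^2\,\mathrm{tr}|\mathsf F-1|=L^2\tilde O(\lambda^3)$. The entries of $K_d$ are $-\frac{\lambda}{2\nu}\cos2\phi\,\nabla G(b-r_q)$ for $q\ne p,p'$, and zero otherwise. So this trace, divided by $\nu^2L^2$, is $\frac{\lambda^2}{4\nu}\cos^22\phi\sum_ec_e(\nabla G)^2$ up to the same error. Thus

$$
\nu h\le\frac14\int\frac{\epsilon(f-1)^2}f+\frac g8\lambda^2\cos^22\phi+\tilde O(\lambda^{5/2}).\tag{24}
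$$

We add (23) and (24) and eliminate $\lambda(2-\epsilon)$ with (12). The two integrals combine to

$$
-\frac14\int\epsilon(f-1)^2-\int\Big(E_\lambda+\frac{\mathcal R}4\Big)\Big(1-\frac1f\Big).
$$

The second piece is $o(\lambda^2)$. For the first, the condition on $a$ and (12) give $\int\epsilon(f-1)^2=\int\epsilon(f^2-1)=-4E_\lambda+o(\lambda^2)$. For every $\phi$ the trial state therefore has

$$
\mathcal E\le E_\lambda/\nu+\lambda^2\Phi(\phi)+o(\lambda^2).\tag{25}
$$

Equations (11), (20) and (25) prove (4). For states within $o(\lambda^2)$ of the minimum they also force $\int\Phi\,d\chi=\min\Phi$, so $\chi$ is supported on the minimizers. This completes the proof.

We turn to the phases. On the Rashba and Dresselhaus lines $M=0$, and $\Phi$ is minimized only by the four stripes. To leading order, the best state with vortex-crystal order lies above the ground state by

$$
\delta E=\frac{\nu g}8\,J\cot^4\theta\quad\text{per site},\qquad \delta E\big|_{\nu=1}=\frac{4-\pi}{16(\pi-2)}\,J\cot^4\theta .\tag{26}
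$$

As $\nu\to\infty$, $g$ tends to the linear spin-wave value $g_0=0.273$. At unit filling $g=0.376$, so the magnon interaction increases the selection energy by 38%. Setting $d_\gamma=0$ in (3) gives the same result for the weakly anisotropic Heisenberg-compass ferromagnet of Ref. [7].

The stripe order extends over a diverging distance. Let $m_x$ and $m_y$ be the averages of $\frac2\nu(-1)^{r_y}S^x_r$ and $\frac2\nu(-1)^{r_x}S^y_r$ over an $\ell\times\ell$ block, in the original frame. In every ground state on these lines,

$$
\big\langle(m_x^2-m_y^2)^2\big\rangle\to1\qquad\text{if }\ \ell\to\infty\ \text{ and }\ \ell\lambda\sqrt{\ln(1/\lambda)}\to0 .\tag{27}
$$

The vortex crystal would give $0$. To prove (27), expand it into products of four Pauli operators. All but a fraction $O(\ell^{-2})$ of them involve four distinct sites. By (6) and (17) these can be moved to a fixed plaquette with error $O(\ell\sqrt h)\to0$. The limit is then $\int\cos^22\phi\,d\chi=1$.

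Stripes are in fact selected for every approach to the $\pi$-flux point. The value of $M_0$ in $|\mathbf n\rangle$ is $-(n_x^2-n_y^2)/4$. If $\Delta/\lambda^2$ has a finite limit, (4) applies, and the energy acquires the kink $-|\Delta|/4$ up to $o(\lambda^2)$. The selected stripes are polarized along $x$ when the limit is positive and along $y$ when it is negative.

If $\Delta/\lambda^2\to+\infty$, compare with a ground state at $\Delta=\lambda^2$ and the same $\lambda,d_\gamma$. Adding the two variational inequalities shows that $\langle M_0\rangle$ does not exceed its value there, which tends to $-1/4$. Since $|\Delta|\le2\lambda$, we still have $h\to0$, and this forces $\mathbf n=\pm\hat x$. The case $\Delta/\lambda^2\to-\infty$ follows by symmetry.

Finally, the selection energy can be measured with a field. On the Rashba line, add a Zeeman term of strength $\mathcal B\propto J\lambda^2$ that follows the pattern (2) with $\phi=\pi/4$. With $\vartheta=\phi-\pi/4$,

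$$
\Phi=-\frac{\mathcal B}{2\nu J\lambda^2}\cos\vartheta-\frac g{8\nu}\sin^22\vartheta .
$$

We have $\sin^22\vartheta\le8(1-\cos\vartheta)$, and the constant $8$ is sharp as $\vartheta\to0$. The vortex crystal is therefore selected in the limit exactly when $\mathcal B\ge2gJ\lambda^2$. Classically any positive field would pin it.

In summary, we obtained the quantum ground-state energy of the bosonic spin model of Ref. [1] through order $\cot^4\theta$, at every filling, on the lines that its classical analysis leaves undecided. The result proves that stripes are selected, and it gives the selection energy and the vortex-pinning threshold in closed form. These statements are asymptotic near the $\pi$-flux point. We establish order on the diverging scale in (27), but we do not prove order at infinite distance, or a strictly first-order transition, at fixed $\lambda$. The fermionic model and the quantum spiral and $3\times3$ phases are not covered.

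[1] J. Radić, A. Di Ciolo, K. Sun, and V. Galitski, Phys. Rev. Lett. **109**, 085303 (2012).

[2] W. S. Cole, S. Zhang, A. Paramekanti, and N. Trivedi, Phys. Rev. Lett. **109**, 085302 (2012).

[3] Z. Cai, X. Zhou, and C. Wu, Phys. Rev. A **85**, 061605(R) (2012).

[4] F. Sun, J. Ye, and W.-M. Liu, Phys. Rev. A **92**, 043609 (2015).

[5] F. Sun and J. Ye, arXiv:1603.00451; see also arXiv:2202.12068.

[6] C. Wang, M. Gong, Y. Han, G. Guo, and L. He, arXiv:1701.07722.

[7] S. Khatua, G. C. Howson, M. J. P. Gingras, and J. G. Rau, arXiv:2404.02196; J. G. Rau, P. A. McClarty, and R. Moessner, arXiv:1805.00947.

[8] M. Biskup, L. Chayes, and S. Starr, Commun. Math. Phys. **269**, 611 (2007).

[9] R. L. Hudson and G. R. Moody, Z. Wahrsch. Verw. Gebiete **33**, 343 (1976).

[10] A. Hickey, D. Lozano-Gómez, and M. J. P. Gingras, arXiv:2403.02391.

[11] M. Wortis, Phys. Rev. **132**, 85 (1963).

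[12] J. Cserti, Am. J. Phys. **68**, 896 (2000).

[13] R. Lyons and Y. Peres, *Probability on Trees and Networks* (Cambridge University Press, 2016), Chap. 9.

[14] D. A. Huse and V. Elser, Phys. Rev. Lett. **60**, 2531 (1988).

[15] R. Bauerschmidt and T. Bodineau, J. Funct. Anal. **276**, 2582 (2019).
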